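\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\DD}[1]{D(\mathbf{\Pi}^0_{#1})}
\newcommand{\cD}[1]{\check D(\mathbf{\Pi}^0_{#1})}
\newcommand{\BB}{\mathfrak{B}_0}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\Fin}{\mathrm{Fin}}

\begin{document}

\title{Hjorth Rank and the Exact Complexity of Polish Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drucker proved that the orbit equivalence relation of a Polish group action is Borel exactly when the Hjorth ranks are bounded. We prove a level by level form of this principle. We define a Borel rank $\rho$, exceeding Hjorth rank by at most one, such that the orbit of $x$ is $\bP{\alpha+1}$ if and only if $\rho(x)\le\alpha$. The orbit equivalence relation is potentially $\bP{\alpha+1}$ if and only if $\rho\le\alpha$ in some finer Polish topology for which the action is continuous.

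We use this to list all potential Wadge classes of Borel orbit equivalence relations of Polish groups, as Hjorth, Kechris and Louveau did for closed subgroups of $S_\infty$. We also settle Hjorth's conjecture at each single level $\alpha\ge2$: the set of points with a $\bP{\alpha}$ orbit is Borel for all actions if and only if $\alpha$ is a successor, and the set of points with a $\bS{\alpha}$ orbit is Borel for all actions if and only if $\alpha$ is a limit.
\end{abstract}

\maketitle

\section{Introduction}

Scott analysis attaches a countable ordinal to every countable model. By a theorem of Becker and Kechris, isomorphism on an invariant Borel class of models is Borel exactly when these ordinals are bounded. Hjorth \cite{Hj2} extended Scott analysis to arbitrary Polish group actions, by means of back and forth relations $\le_\alpha$ and a rank $\delta$. Drucker \cite{Dr} proved the boundedness principle for this rank: the orbit equivalence relation $E^B_G$ on an invariant Borel set $B$ is Borel if and only if $\delta$ is bounded on $B$. He deduced a conjecture of Hjorth, namely that for limit $\lambda$ the points whose orbit has Borel rank below $\lambda$ form a Borel set.

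These results locate an orbit in the Borel hierarchy only up to finitely many levels. For countable models the exact picture is known. Montalb\'an \cite{Mo} found a version of Scott rank which is at most $\alpha$ precisely when the isomorphism class is $\bP{\alpha+1}$. Hjorth, Kechris and Louveau \cite{HKL} listed the potential Wadge classes of the Borel orbit equivalence relations of closed subgroups of $S_\infty$, and pointed out that little was known about this problem for other Polish groups \cite[p.~68]{HKL}. Lupini \cite{Lu}, building on Farah and Solecki \cite{FS}, has solved it for one more family of actions, the translation actions of Polishable subgroups. Our aim is to obtain the exact picture for all Polish group actions.

\begin{defn}
Let $X$ be a Polish $G$-space. A \emph{$G$-refinement} of $X$ is a finer Polish topology in which the action is still continuous. A set $R\subseteq X\times X$ is \emph{potentially $\Gamma$} if it belongs to $\Gamma$ in $(X,t)\times(X,t)$ for some finer Polish topology $t$.
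\end{defn}

In section 3 we define, from Hjorth's relations, the \emph{sharp Hjorth rank} $\rho(x)\ge1$. We write $[x]$ for the orbit of $x$.

\begin{thm}\label{A}
Let $X$ be a Polish $G$-space and $1\le\alpha<\omega_1$. Then $[x]$ is $\bP{\alpha+1}$ if and only if $\rho(x)\le\alpha$, and the set of such $x$ is Borel. Moreover, $\delta(x)\le\rho(x)\le\delta(x)+1$.
\end{thm}

Section 4 contains the sharp boundedness principle:

\begin{thm}\label{B}
Let $X$ be a Polish $G$-space, $B\subseteq X$ an invariant Borel set and $1\le\alpha<\omega_1$. The following are equivalent:
\begin{enumerate}
\item $E^B_G$ is potentially $\bP{\alpha+1}$.
\item In some $G$-refinement of $X$, $\rho(x)\le\alpha$ for all $x\in B$.
\end{enumerate}
If $\alpha$ is $1$ or a limit, they are also equivalent to:
\begin{enumerate}
\item[(3)] $E^B_G$ is potentially $\bP{\alpha}$.
\end{enumerate}
If $\rho\le\alpha$ on $B$ in the given topology, and $\alpha=\lambda+n$ with $\lambda$ zero or a limit and $n<\omega$, then $E^B_G$ is $\bP{\lambda+2n}$ relative to $B\times B$.
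\end{thm}

The refinement in (2) is unavoidable, since on a single orbit the relation is trivial whatever the rank is. Drucker's theorem follows from Theorems \ref{A} and \ref{B}, because the classes of a Borel equivalence relation have bounded Borel rank.

The boundedness principle is then developed into a complete classification. The notation is explained in section 2.

\begin{thm}\label{C}
Among Polish group actions with at least two orbits, the potential Wadge classes of the Borel orbit equivalence relations are exactly
\[
\bD{1},\qquad \bP{1},\qquad \bigoplus_{\beta<\lambda}\bP{\beta},\qquad \bP{\lambda}\qquad(\lambda<\omega_1\text{ a limit}),
\]
\[
\bS{\alpha+1},\qquad \DD{\alpha+1},\qquad \bP{\alpha+2},\qquad \bS{\alpha+2}\oplus\bP{\alpha+2}\qquad(1\le\alpha<\omega_1).
\]
\end{thm}

The non-selfdual classes on this list are those that Lupini \cite{Lu} realized by coset relations. What is new is that no other non-selfdual class arises from any Polish group action, and the determination of the selfdual ones. The classes $\bS{\alpha+2}\oplus\bP{\alpha+2}$ appear neither in \cite{HKL} nor for coset relations. Section 5 gives a short construction of examples, all inside $\Z^\omega$, in a form that allows a parameter to be added.

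Section 6 uses that construction to decide how far Hjorth's conjecture extends:

\begin{thm}\label{D}
Let $2\le\alpha<\omega_1$.
\begin{enumerate}
\item $\{x : [x]\text{ is }\bP{\alpha}\}$ is Borel for all Polish group actions if and only if $\alpha$ is a successor.
\item $\{x : [x]\text{ is }\bS{\alpha}\}$ is Borel for all Polish group actions if and only if $\alpha$ is a limit.
\end{enumerate}
In the remaining cases the set is always coanalytic, and it is complete coanalytic for a suitable action.
\end{thm}

Of the four assertions here, the positive half of (2) is Drucker's theorem on Hjorth's conjecture.

Several ideas come from earlier work. The definition of $\rho$ adapts the $\alpha$-free tuples of Ash and Knight \cite{AK}, as used by Montalb\'an, and for the logic action the first sentence of Theorem \ref{A} comes from \cite{Mo}. For coset relations, Theorem \ref{A} corresponds to the computation in \cite{FS} of the Borel rank of a Polishable subgroup; Solecki \cite{So2} studies related transfinite sequences of topologies. Combining Effros' theorem with a change of topology is the method of \cite[Proposition 5.4]{Dr}. Hjorth proved that his equivalence relations $\equiv_\alpha$ are potentially $\bP{\alpha+1}$ (see \cite[Section 3]{Dr}), and Allison \cite{Al} applied Hjorth analysis to potential complexity, mainly for non-Archimedean groups. The passage from ambiguous classes to differences is known for isomorphism classes of models \cite{Mi,AGHT} and for Polishable subgroups \cite{Lu}. Other sources are named where they are used.

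\section{Preliminaries}

\subsection{Borel Classes and Potential Classes}

Our general references are \cite{Ke,Ga}. We write $\DD{\alpha}$ for the class of intersections of a $\bS{\alpha}$ set with a $\bP{\alpha}$ set, and $\cD{\alpha}$ for the class of unions of two such sets. The classes $\bS{\alpha}$, $\bP{\alpha}$, $\DD{\alpha}$, $\cD{\alpha}$ are the \emph{standard classes of level $\alpha$}. The dual of $\Gamma$ is $\check\Gamma$.

A set $A$ is \emph{$\Gamma$-hard} if every $\Gamma$ subset of a zero-dimensional Polish space is a continuous preimage of $A$, and \emph{$\Gamma$-complete} if in addition $A\in\Gamma$. By Wadge's lemma, for standard $\Gamma$, a Borel subset of a zero-dimensional Polish space is $\Gamma$-hard if and only if it is not in $\check\Gamma$.

A set is in $\bS{\alpha}\oplus\bP{\alpha}$ if the space splits into two clopen pieces, on one of which the set is $\bS{\alpha}$ and on the other $\bP{\alpha}$. It is in $\bigoplus_{\beta<\lambda}\bP{\beta}$ if the space splits into countably many clopen pieces, on each of which the set is $\bP{\beta}$ for some $\beta<\lambda$.

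Countably many finer Polish topologies on $X$ have a common zero-dimensional Polish refinement, in which any given countable family of Borel sets may be assumed clopen. We say that $\Gamma$ is the \emph{potential Wadge class} of $E$ if $E$ is potentially $\Gamma$ and is $\Gamma$-hard in every finer zero-dimensional Polish topology. Suppose $E$ is potentially $\Gamma$. By Wadge's lemma, $\Gamma$ is its potential class in each of the following cases:
\begin{itemize}
\item $\Gamma$ is standard and $E$ is not potentially $\check\Gamma$.
\item $\Gamma=\bS{\alpha}\oplus\bP{\alpha}$ and $E$ is neither potentially $\bS{\alpha}$ nor potentially $\bP{\alpha}$.
\item $\Gamma=\bigoplus_{\beta<\lambda}\bP{\beta}$ and $E$ is not potentially $\bP{\beta}$ for any $\beta<\lambda$.
\end{itemize}

\begin{thm}[Louveau \cite{Lo}]\label{louveau}
Let $X,Y$ be Polish, $R\subseteq X\times Y$ Borel, and $\Gamma$ either $\bS{\alpha}$ or $\bP{\alpha}$. Then $\{x: R_x\in\Gamma\}$ is coanalytic. If every section $R_x$ is in $\Gamma$, then $R$ is in $\Gamma$ in $(X,t)\times Y$ for some finer Polish topology $t$ on $X$.
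\end{thm}

\subsection{Vaught Transforms and Changes of Topology}

Let $X$ be a Polish $G$-space. The letters $U,V,W$ denote nonempty open subsets of $G$. We fix a countable basis $\BB$ of such sets, and call its members \emph{basic}. The set $A^{*U}$ consists of those $x$ for which $g\cdot x\in A$ for comeagerly many $g\in U$, and $A^{\triangle U}$ is the complement of $(X\setminus A)^{*U}$. We omit $U$ when $U=G$. The sets $A^*$ and $A^\triangle$ are invariant, and both equal $A$ when $A$ is invariant.

The operation $*U$ commutes with countable intersections and preserves $\bP{\alpha}$. Dually, $\triangle U$ commutes with countable unions and preserves $\bS{\alpha}$. For Borel $A$,
\[
A^{\triangle U}=\bigcup\{A^{*V}: V\in\BB,\ V\subseteq U\},\qquad A^{*U}=\bigcap\{A^{\triangle V}: V\in\BB,\ V\subseteq U\}.
\]

\begin{thm}[Effros; see \cite{Ga}]\label{effros}
The orbit $[x]$ is $G_\delta$ if and only if the map $g\mapsto g\cdot x$ is open from $G$ onto $[x]$.
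\end{thm}

\begin{thm}[Hjorth \cite{Hj1}; see {\cite[Theorem 4.3.3]{Ga}}]\label{refine}
For every countable family $\mathcal A$ of $\bS{\alpha}$ subsets of $X$ there is a $G$-refinement $\sigma\subseteq\bS{\alpha}(X)$ in which $A^{\triangle U}$ is open for all $A\in\mathcal A$ and all $U$.
\end{thm}

We need two consequences. The second is essentially in \cite[Section 2]{Al}.

\begin{lem}\label{gdelta}
Given countably many invariant $\bP{\alpha+1}$ sets, there is a $G$-refinement $\sigma\subseteq\bS{\alpha}(X)$ in which all of them are $G_\delta$.
\end{lem}

\begin{proof}
If $A=\bigcap_nA_n$ is invariant and the $A_n$ are $\bS{\alpha}$, then $A=A^*=\bigcap_n\bigcap_{V\in\BB}A_n^{\triangle V}$. Apply Theorem \ref{refine}.
\end{proof}

\begin{lem}\label{transfer}
For every finer Polish topology $t$ on $X$ there is a $G$-refinement $\sigma$ such that, for all $\alpha$:
\begin{enumerate}
\item An orbit which is $\bS{\alpha}$, respectively $\bP{\alpha}$, in $t$ is in the same class in $\sigma$.
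\item An orbit which is $\cD{\alpha}$ in $t$ is either $\bS{\alpha}$ or $\bP{\alpha}$ in $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{refine} to a countable basis of $t$, which consists of Borel sets. By induction on $\alpha$, using the formulas above, $A\in\bS{\alpha}(t)$ implies $A^{\triangle U}\in\bS{\alpha}(\sigma)$, and $A\in\bP{\alpha}(t)$ implies $A^{*U}\in\bP{\alpha}(\sigma)$. This gives (1). If $[x]=A_1\cup A_2$ with $A_1\in\bS{\alpha}(t)$ and $A_2\in\bP{\alpha}(t)$, then $[x]=A_1^\triangle\cup A_2^*$. Both sets in this union are invariant, so one of them is $[x]$.
\end{proof}

\subsection{Hjorth Analysis}

Hjorth's relations are defined for $1\le\alpha<\omega_1$. First, $(x,U)\le_1(y,V)$ means $U\cdot x\subseteq\overline{V\cdot y}$. Next, $(x,U)\le_{\alpha+1}(y,V)$ means that for every $U'\subseteq U$ there is $V'\subseteq V$ with $(y,V')\le_\alpha(x,U')$. It makes no difference if $U'$ and $V'$ are required to be basic. At limits one takes intersections.

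For fixed $U,V$, the relation $\le_1$ is $\bP{2}$ in $(x,y)$, and each successor step adds two quantifiers over $\BB$. So $\le_{\lambda+n}$ is $\bP{\lambda+2n}$, for $\lambda$ zero or a limit.

\begin{fact}[{\cite[Propositions 3.12 and 5.5]{Dr}}]\label{hjorth}
\leavevmode
\begin{enumerate}
\item $(x,U)\le_\alpha(y,V)$ if and only if $y\in A^{*V}$ implies $x\in A^{*U}$ for every $\bP{\alpha}$ set $A$. Equivalently, $x\in C^{\triangle U}$ implies $y\in C^{\triangle V}$ for every $\bS{\alpha}$ set $C$.
\item $(y,W)\le_\alpha(x,U)$ holds for all $\alpha<\omega_1$ if and only if $y\in(U\cdot x)^{*W}$.
\end{enumerate}
\end{fact}

In particular the relations decrease with $\alpha$, and they persist when the left open set shrinks or the right one grows.

The \emph{Hjorth rank} $\delta(x)$ is the least $\alpha\ge1$ such that, for all basic sets with $\overline{W_0}\subseteq V_0$ and $\overline{V_1}\subseteq W_1$,
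\[
(x,V_0)\le_\alpha(x,V_1)\ \Longrightarrow\ (x,W_0)\le_{\alpha+1}(x,W_1).
\]

\section{The Sharp Hjorth Rank}

Hjorth rank records the stage at which the relations $\le_\alpha$ stop changing at $x$. We ask for slightly more: the behaviour of an open set at stage $\alpha$ should be forced by information from an earlier stage.

\begin{defn}
Let $U$ be basic and $x\in X$. We call $U$ \emph{$1$-supported at $x$} if there is an open $O\subseteq X$ with $\emptyset\neq O\cap[x]\subseteq\overline{U\cdot x}$. For $\alpha>1$, we call $U$ \emph{$\alpha$-supported at $x$} if there are $1\le\beta<\alpha$ and a basic $V\subseteq U$ such that for every basic $W$,
\[
(x,W)\le_\beta(x,V)\ \Longrightarrow\ (x,W)\le_\alpha(x,U).
\]
\end{defn}

\begin{lem}\label{support}
If $U$ is $\alpha$-supported at $x$, then there is a $\bS{\alpha}$ set $C_U$ such that $x\in C_U^{\triangle U}$ and, for every basic $W$,
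\[
x\in C_U^{*W}\ \Longrightarrow\ (x,W)\le_\alpha(x,U).
\]
\end{lem}

\begin{proof}
For $\alpha=1$ take $C_U=O$. Since $O$ meets $\overline{U\cdot x}$, it meets $U\cdot x$, so $x\in O^{\triangle U}$. If $x\in O^{*W}$, then $W\cdot x\subseteq\overline{O\cap[x]}\subseteq\overline{U\cdot x}$.

For $\alpha>1$ let $\beta$ and $V$ be as in the definition. For each basic $W$ with $(x,W)\not\le_\beta(x,V)$, Fact \ref{hjorth} provides a $\bP{\beta}$ set $A_W$ with $x\in A_W^{*V}\setminus A_W^{*W}$. Let $C_U$ be the intersection of these countably many sets. It is $\bP{\beta}$, and $x\in C_U^{*V}\subseteq C_U^{\triangle U}$. If $x\in C_U^{*W}$, then $(x,W)\le_\beta(x,V)$, and hence $(x,W)\le_\alpha(x,U)$.
\end{proof}

\begin{lem}\label{stable}
Suppose every basic set is $\alpha$-supported at $x$. For basic $W$ and $U$, if $(x,W)\le_\alpha(x,U)$ then $(x,W)\le_\gamma(x,U)$ for all $\gamma<\omega_1$.
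\end{lem}

\begin{proof}
Assume $(x,W)\le_\alpha(x,U)$ and let $W'\subseteq W$ be basic. Then $x\in C_{W'}^{\triangle W'}\subseteq C_{W'}^{\triangle W}$, so $x\in C_{W'}^{\triangle U}$ by Fact \ref{hjorth}. Choose a basic $U'\subseteq U$ with $x\in C_{W'}^{*U'}$. Then $(x,U')\le_\alpha(x,W')$. This proves $(x,W)\le_{\alpha+1}(x,U)$.

Thus $\le_\alpha$ and $\le_{\alpha+1}$ agree on the pairs $(x,W)$ with $W$ basic. On these pairs each relation is computed from its predecessor by the same rule, so all later relations agree with them too.
\end{proof}

\begin{thm}\label{robust}
For $1\le\alpha<\omega_1$ and $x\in X$, the following are equivalent:
\begin{enumerate}
\item $[x]$ is $\bP{\alpha+1}$.
\item Every set $U\cdot x$ is $\bS{\alpha}$ relative to $[x]$.
\item Every basic set is $\alpha$-supported at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: By Lemma \ref{gdelta}, $[x]$ is $G_\delta$ in some $G$-refinement $\sigma\subseteq\bS{\alpha}$. By Effros' theorem, $U\cdot x$ is relatively $\sigma$-open in $[x]$.

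$(2)\Rightarrow(3)$: Let $U$ be basic, and let $A$ be $\bS{\alpha}$ with $A\cap[x]=U\cdot x$. If $\alpha=1$, take $O=A$. Otherwise write $A=\bigcup_nA_n$ with $A_n\in\bP{\beta_n}$ and $\beta_n<\alpha$. Since $x\in A^{\triangle U}$, there are $n$ and a basic $V\subseteq U$ with $x\in A_n^{*V}$. If $(x,W)\le_{\beta_n}(x,V)$, then $x\in A_n^{*W}$, so $x\in(U\cdot x)^{*W}$. By Fact \ref{hjorth}(2), $(x,W)\le_\alpha(x,U)$.

$(3)\Rightarrow(1)$: Take a $G$-refinement $\sigma\subseteq\bS{\alpha}$ in which $C_U^{\triangle U}$ is open for every basic $U$. Each of these sets contains $x$. We claim that
\[
C_U^{\triangle U}\cap[x]\subseteq U^{-1}U\cdot x.
\]
Suppose $g\cdot x\in C_U^{\triangle U}$. Then $x\in C_U^{\triangle Ug}$, so $x\in C_U^{*W}$ for some basic $W\subseteq Ug$. By Lemmas \ref{support} and \ref{stable}, $(x,W)\le_\gamma(x,U)$ for all $\gamma$. By Fact \ref{hjorth}(2), $W\cdot x$ meets $U\cdot x$. Hence $Ug\cdot x$ meets $U\cdot x$, which proves the claim.

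Every neighbourhood of the identity contains some $U^{-1}U$. So the map $g\mapsto g\cdot x$ sends neighbourhoods of the identity to $\sigma$-neighbourhoods of $x$ in $[x]$, and by translation it is open. By Theorem \ref{effros}, $[x]$ is $G_\delta$ in $\sigma$. It is therefore $\bP{\alpha+1}$ in the original topology.
\end{proof}

\begin{defn}
The \emph{sharp Hjorth rank} $\rho(x)$ is the least $\alpha\ge1$ such that every basic set is $\alpha$-supported at $x$.
\end{defn}

Orbits are Borel, so Theorem \ref{robust} shows that $\rho(x)$ exists, is countable and invariant, and does not depend on $\BB$.

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{robust}, $\rho(x)\le\alpha$ is equivalent to each of the three conditions there. For $\alpha>1$, condition (3) is obtained from Borel relations by countable quantifiers, so it is Borel. For $\alpha=1$ we may take $O$ from a countable basis of $X$. The inclusion $O\cap[x]\subseteq\overline{U\cdot x}$ says that every member of this basis which is contained in $O$ and meets $[x]$ also meets $U\cdot x$. This is Borel as well.

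Lemma \ref{stable} gives $\delta(x)\le\rho(x)$. For the other inequality let $\delta=\delta(x)$, let $U$ be basic, and choose a basic $V$ with $\overline V\subseteq U$. Suppose $W$ is basic and $(x,W)\le_\delta(x,V)$. Then $(x,W_0)\le_{\delta+1}(x,U)$ for all basic $W_0$ with $\overline{W_0}\subseteq W$. These sets cover $W$, so $(x,W)\le_{\delta+1}(x,U)$ by Fact \ref{hjorth}(1). Thus $U$ is $(\delta+1)$-supported at $x$.
\end{proof}

\begin{cor}\label{sigmalimit}
For limit $\lambda$, $[x]$ is $\bS{\lambda}$ if and only if $\rho(x)<\lambda$.
\end{cor}

\begin{proof}
If $[x]=\bigcup_nA_n$ with each $A_n$ in $\bS{\beta_n}$ and $\beta_n<\lambda$, then $[x]=\bigcup_nA_n^\triangle$. By invariance $[x]=A_n^\triangle$ for some $n$, and so $\rho(x)\le\beta_n$. The converse is immediate from Theorem \ref{A}.
\end{proof}

Scott's isomorphism theorem takes the following form (compare \cite[Proposition 4.8]{Dr} and \cite[Proposition 3.3]{Al}).

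\begin{prop}\label{iso}
If $\rho(x),\rho(y)\le\alpha$, then $[x]=[y]$ if and only if $(x,G)\le_\alpha(y,G)$ and $(y,G)\le_\alpha(x,G)$.
\end{prop}

\begin{proof}
By Fact \ref{hjorth}(1), the second condition says that $x$ and $y$ belong to the same invariant $\bP{\alpha}$ sets. This certainly holds if $[x]=[y]$. Conversely, assume it holds, and take a $G$-refinement $\sigma\subseteq\bS{\alpha}$ in which both orbits are $G_\delta$. Their $\sigma$-closures are invariant $\bP{\alpha}$ sets, hence equal. Two dense $G_\delta$ subsets of a nonempty Polish space meet.
\end{proof}

\section{Sharp Rank and Borel Orbit Equivalence Relations}

\subsection{The Boundedness Principle}

\begin{proof}[Proof of Theorem \ref{B}]
If $\rho\le\alpha=\lambda+n$ on $B$, then by Proposition \ref{iso}
\[
E^B_G=\{(x,y)\in B\times B : (x,G)\le_\alpha(y,G)\text{ and }(y,G)\le_\alpha(x,G)\}.
\]
This set is $\bP{\lambda+2n}$ relative to $B\times B$, which proves the last assertion.

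$(2)\Rightarrow(1)$: Work in the given refinement. We have just seen that $E^B_G$ is Borel, and its sections are $\bP{\alpha+1}$ by Theorem \ref{A}. Apply Theorem \ref{louveau}.

$(1)\Rightarrow(2)$: In some finer Polish topology all orbits in $B$ are $\bP{\alpha+1}$. By Lemma \ref{transfer} the same is true in some $G$-refinement, and Theorem \ref{A} applies there.

$(2)\Rightarrow(3)$: Again work in the given refinement. If $\alpha$ is a limit, the displayed set is $\bP{\alpha}$ once $B$ is made clopen. If $\alpha=1$, two points of $B$ are equivalent exactly when they belong to the same sets $G\cdot O$, where $O$ ranges over a countable basis of $X$. This relation is closed once $B$ and the sets $G\cdot O$ are made clopen.

$(3)\Rightarrow(1)$ is trivial.
\end{proof}

\subsection{The Possible Classes}

Throughout this subsection $E=E^X_G$ is Borel. Theorem \ref{B} excludes the classes $\bP{2}$ and $\bP{\lambda+1}$. The next three propositions exclude all other classes missing from Theorem \ref{C}.

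\begin{prop}\label{ambiguous}
Let $\beta\ge1$. If $E$ is potentially $\bS{\beta+1}$ and potentially $\bP{\beta+1}$, then it is potentially $\DD{\beta}$.
\end{prop}

\begin{proof}
By Lemma \ref{transfer} we may assume that all orbits are $\bD{\beta+1}$. By Theorem \ref{louveau} there is a finer Polish topology $t$ such that $E$ is $\bD{\beta+1}$ in $Z=(X,t)\times X$. Let $G$ act on the second coordinate of $Z$. Then $E$ is invariant. Lemma \ref{gdelta}, applied to $E$ and its complement, gives a $G$-refinement $\sigma\subseteq\bS{\beta}(Z)$ in which $E$ is both $G_\delta$ and $F_\sigma$.

Let $(O_m)$ be a countable basis of $\sigma$, let $S_m=G\cdot O_m$, and put
\[
P=\{(x,y) : \forall m\ \big((x,y)\in S_m\Rightarrow(x,x)\in S_m\big)\}.
\]
The orbit of $(x,x)$ is $\{x\}\times[x]$, and its $\sigma$-closure is $\{x\}\times P_x$. This orbit equals $E\cap(\{x\}\times X)$, so it is both $G_\delta$ and $F_\sigma$ in $\sigma$. By the Baire category theorem it has nonempty interior in its closure. The interior is invariant, so the orbit is open in its closure. Therefore, for every $x$ there is $m$ such that
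\[
(x,x)\in S_m\quad\text{and}\quad\forall y\ \big((x,y)\in S_m\cap P\Rightarrow(x,y)\in E\big).
\]
This condition on $(x,m)$ is coanalytic. By number uniformization for coanalytic sets, such an $m$ can be chosen as a Borel function $m(x)$. Put $S=\{(x,y):(x,y)\in S_{m(x)}\}$. Then $E=S\cap P$.

Finally refine $t$ so that all sets $\{x:m(x)=k\}$ and $\{x:(x,x)\in S_k\}$ become clopen. Since each $S_k$ is $\bS{\beta}$ in $Z$, the set $S$ becomes $\bS{\beta}$ and $P$ becomes $\bP{\beta}$.
\end{proof}

The next step relies on the Borelness assertion of Theorem \ref{A}.

\begin{prop}\label{split}
Let $\alpha\ge1$. If $E$ is potentially $\cD{\alpha+1}$, then it is potentially $\bS{\alpha+1}\oplus\bP{\alpha+1}$. If moreover $\alpha$ is $1$ or a limit, then $E$ is potentially $\bS{\alpha+1}$.
\end{prop}

\begin{proof}
By Lemma \ref{transfer}(2) we may assume that each orbit is $\bS{\alpha+1}$ or $\bP{\alpha+1}$. The set $B=\{x:\rho(x)\le\alpha\}$ is invariant and Borel. By Theorem \ref{B}, $E^B_G$ is potentially $\bP{\alpha+1}$, and even potentially $\bP{\alpha}$ if $\alpha$ is $1$ or a limit. The orbits outside $B$ are $\bS{\alpha+1}$, so $E^{X\setminus B}_G$ is potentially $\bS{\alpha+1}$ by Theorem \ref{louveau}. Take a common refinement in which $B$ is clopen.
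\end{proof}

\begin{prop}\label{limit}
Let $\lambda$ be a limit. If $E$ is potentially $\bS{\lambda}$, then it is potentially $\bigoplus_{\beta<\lambda}\bP{\beta}$.
\end{prop}

\begin{proof}
By Lemma \ref{transfer} and Corollary \ref{sigmalimit} we may assume that $\rho<\lambda$ everywhere. The invariant Borel sets $\{x:\rho(x)=\beta\}$, $\beta<\lambda$, partition $X$. On the $\beta$-th set $E$ is potentially $\bP{\beta+1}$ by Theorem \ref{B}. Take a common refinement in which all these sets are clopen.
\end{proof}

\begin{thm}\label{upper}
If $E$ has at least two classes, then it has a potential Wadge class from the list in Theorem \ref{C}.
\end{thm}

\begin{proof}
Let $\gamma$ be least such that $E$ is potentially $\bS{\gamma}$ or potentially $\bP{\gamma}$. By Theorem \ref{B} and minimality,
\begin{equation}\tag{$*$}
\text{if $E$ is potentially $\bP{\gamma}$, then $\gamma$ is neither $2$ nor the successor of a limit.}
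\end{equation}

Suppose first that $E$ is potentially in just one of $\bS{\gamma}$ and $\bP{\gamma}$. That class is then its potential class. It is not $\bS{1}$, since an open equivalence relation is closed. It is not $\bS{\lambda}$ for a limit $\lambda$, by Proposition \ref{limit}. Together with $(*)$, this puts it on the list.

Suppose now that $E$ is potentially in both. If $\gamma=1$, the potential class is $\bD{1}$. If $\gamma$ is a limit, it is $\bigoplus_{\beta<\gamma}\bP{\beta}$, by Proposition \ref{limit} and minimality. Otherwise $(*)$ gives $\gamma=\alpha+2$ with $\alpha\ge1$, and $E$ is potentially $\DD{\alpha+1}$ by Proposition \ref{ambiguous}. This is the potential class, unless $E$ is also potentially $\cD{\alpha+1}$. In that case Proposition \ref{split} and minimality show that the potential class is $\bS{\alpha+1}\oplus\bP{\alpha+1}$, and that $\alpha$ is neither $1$ nor a limit. So this class is on the list too.
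\end{proof}

\section{Examples}

A subgroup $H$ of a Polish group $K$ is \emph{Polishable} if it has a finer Polish group topology. Its coset relation $E_H$ is then the orbit equivalence relation of a Polish group action. Countable products of Polishable subgroups are Polishable. If $N\le K$ and $H\le K'$ are Polishable, and $\pi:N\to K'$ is a homomorphism continuous for the Polish topology of $N$, then $\pi^{-1}(H)$ is Polishable, being isomorphic to the closed subgroup $\{(n,h):\pi(n)=h\}$ of $N\times H$.

We work in countable powers $\Z^I$, whose elements we identify with subsets of $I$. Borel classes always refer to the product topology. The following argument goes back to \cite[Section 5]{HKL}; see also \cite{Lu}.

\begin{lem}\label{coset}
Let $\Gamma$ be $\bS{\alpha}$, $\bP{\alpha}$ or $\DD{\alpha}$. If a Polishable $H\le K=\Z^I$ is $\Gamma$-complete, then $\Gamma$ is the potential class of $E_H$.
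\end{lem}

\begin{proof}
Clearly $E_H\in\Gamma$. Suppose $E_H$ is $\check\Gamma$ with respect to a finer Polish topology on $K$. That topology agrees with the original one on a comeager set $C$. So there is a $\check\Gamma$ set $R\subseteq K^2$ which agrees with $E_H$ on $C^2$.

Let $K$ act on $K^2$ by diagonal translation. For each $z$, comeagerly many translates of $(0,z)$ lie in $C^2$. Hence $z\in H$ is equivalent to each of $(0,z)\in R^*$ and $(0,z)\in R^\triangle$. If $R=R_1\cup R_2$ with $R_1\in\bS{\alpha}$ and $R_2\in\bP{\alpha}$, it is also equivalent to $(0,z)\in R_1^\triangle\cup R_2^*$. In each case $H\in\check\Gamma$, a contradiction.
\end{proof}

\subsection{The First Levels}

The trivial subgroup of $\Z^\omega$ is $\bP{1}$-complete, the group $\Fin$ of finite sets is $\bS{2}$-complete, and $\Fin^\omega$ is $\bP{3}$-complete. For $a\subseteq\omega\times\omega$ let $a^k=\{n:(k,n)\in a\}$, and put
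\[
J=\Big\{a:\sum_k2^{-k}|a^k|<\infty\Big\},\qquad \phi(a)=(|a^k|\bmod 2)_{k\in\omega}.
\]
The group $J$ is $\bS{2}$, and it is Polish in the norm $\sum_k2^{-k}|a^k|$. The homomorphism $\phi:J\to\Z^\omega$ is continuous in this norm. So $\ker\phi$ and $\phi^{-1}(\Fin)$ are Polishable.

\begin{lem}\label{base}
The group $\ker\phi\times\Fin$ is $\DD{2}$-complete, and $\phi^{-1}(\Fin)$ is $\bS{3}$-complete.
\end{lem}

\begin{proof}
For $a\in J$, $|a^k|$ is even if and only if $|a^k\cap n|$ is even for infinitely many $n$. This is a $\bP{2}$ condition, which gives both upper bounds.

For $z\subseteq\omega\times\omega$ define $r(z)\in J$ by $r(z)^k=\{0\}$ if $z^k=\emptyset$, and $r(z)^k=\{0,1+\min z^k\}$ otherwise. The map $r$ is continuous, and $|r(z)^k|$ is even if and only if $z^k\ne\emptyset$. The set $\{z:\forall k\ z^k\neq\emptyset\}$ is $\bP{2}$-hard. Hence so is $\ker\phi$, and $\ker\phi\times\Fin$ is $\DD{2}$-hard.

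It remains to see that $\{z:z^k=\emptyset\text{ for infinitely many }k\}$ is $\bP{3}$-hard. In a zero-dimensional Polish space, write a $\bP{3}$ set as a decreasing intersection of $F_\sigma$ sets, and each of those as a disjoint union of countably many closed sets. List all these closed sets as $(F_k)$. A point $y$ is in the given set exactly when it is in infinitely many $F_k$. Writing the complement of $F_k$ as a union of clopen sets gives a continuous $y\mapsto z(y)$ with $z(y)^k=\emptyset$ if and only if $y\in F_k$.
\end{proof}

\subsection{Climbing the Hierarchy}

We lift these examples by iterated limits, as in the constructions of Polishable subgroups in \cite{HKL,Lu}. For each $\alpha\ge1$ fix a nondecreasing sequence $(\alpha_i)$ of successor ordinals. It is constantly $\alpha$ if $\alpha$ is a successor, and it is cofinal in $\alpha$ if $\alpha$ is a limit.

\begin{lem}\label{bit}
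For each countable successor $\gamma\ge1$ there are a countable power $K_\gamma$ of $\Z$, a Polishable $N_\gamma\le K_\gamma$ containing the constant sequence $\mathbf 1$, and a homomorphism $p_\gamma:N_\gamma\to\Z$, continuous for the Polish topology and with $p_\gamma(\mathbf 1)=1$, such that:
\begin{enumerate}
\item $N_\gamma$ is $\bP{\gamma+1}$, and both fibres of $p_\gamma$ are $\bS{\gamma}$ relative to $N_\gamma$.
\item For every $\bD{\gamma}$ set $C\subseteq2^\omega$ there is a continuous $F:2^\omega\to K_\gamma$ with values in $N_\gamma$ such that $p_\gamma\circ F$ is the indicator of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_1=N_1=\Z$ and let $p_1$ be the identity. For $\gamma=\alpha+1$ with $\alpha\ge1$, put
\[
K^\alpha=\prod_iK_{\alpha_i},\qquad N^\alpha=\prod_iN_{\alpha_i},\qquad \pi_\alpha=\prod_ip_{\alpha_i}:N^\alpha\to\Z^\omega.
\]
Let $K_\gamma=K^\alpha$. Let $N_\gamma$ be the preimage under $\pi_\alpha$ of the countable discrete group of eventually constant sequences, and let $p_\gamma(x)$ be the eventual value of $\pi_\alpha(x)$. Then $N_\gamma$ is Polishable and $p_\gamma$ is continuous. The group $N^\alpha$ is $\bP{\alpha+1}$, and each fibre of $p_\gamma$ is $\bS{\alpha+1}$ relative to $N^\alpha$. This gives (1).

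A $\bD{\alpha+1}$ set $C\subseteq 2^\omega$ is a pointwise limit of sets from $\bigcup_i\bD{\alpha_i}$ \cite[22.17]{Ke}. After repeating terms, and starting with copies of $\emptyset$, we may assume that the $i$-th term is $\bD{\alpha_i}$. Applying (2) in each coordinate gives (2) for $C$.
\end{proof}

We keep the notation $K^\alpha,N^\alpha,\pi_\alpha$ from this proof. The group $N^\alpha$ is $\bP{\alpha+1}$, and it is $\bP{\alpha}$ when $\alpha$ is $1$ or a limit. The map $s(u)=(u_i\mathbf 1)_i$ is a continuous homomorphism from $\Z^\omega$ to $K^\alpha$, with values in $N^\alpha$, and $\pi_\alpha\circ s$ is the identity.

For a standard class $\Gamma$ of finite level $1+n$, let $\Gamma^\alpha$ be the standard class of the same kind and of level $\alpha+n$.

\begin{lem}\label{jump}
Let $B\subseteq\Z^\omega$ be Borel and let $\Gamma$ be standard of finite level.
\begin{enumerate}
\item If $B\in\Gamma$, then $\pi_\alpha^{-1}(B)$ is the intersection of $N^\alpha$ with a $\Gamma^\alpha$ set.
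\item If $B$ is $\Gamma$-hard, then $\pi_\alpha^{-1}(B)$ is $\Gamma^\alpha$-hard.
\end{enumerate}
\end{lem}

\begin{proof}
Preimages of open sets are $\bS{\alpha}$ relative to $N^\alpha$, and (1) follows.

For (2), take $A\subseteq2^\omega$ in $\Gamma^\alpha$ but not in its dual. It suffices to reduce $A$ continuously to $\pi_\alpha^{-1}(B)$. The set $A$ is built from countably many $\bS{\alpha}$ sets by the operations that build $\Gamma$ sets from open sets. Each of these $\bS{\alpha}$ sets is a countable union of sets from $\bigcup_i\bD{\alpha_i}$. List all the latter as $(C_i)$, inserting empty sets so that $C_i\in\bD{\alpha_i}$. Let $c(y)_i=1$ if and only if $y\in C_i$. Then $A=c^{-1}(A_0)$ for some $\Gamma$ set $A_0\subseteq2^\omega$.

Consider the game in which players I and II alternately play bits, producing $u$ and $v$ respectively, and II wins when $u\in A_0\Leftrightarrow v\in B$. A winning strategy for I would reduce $B$ to the complement of $A_0$, which is impossible since $B\notin\check\Gamma$. By Borel determinacy II has a winning strategy. It gives a map $\ell$ with $A_0=\ell^{-1}(B)$ such that $\ell(u)_i$ depends only on $u_0,\dots,u_i$.

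The $i$-th coordinate of $\ell\circ c$ is therefore the indicator of a $\bD{\alpha_i}$ set. By Lemma \ref{bit}(2) there is a continuous $F:2^\omega\to K^\alpha$ with values in $N^\alpha$ and $\pi_\alpha\circ F=\ell\circ c$. This $F$ is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{upper} it remains to realize each class. The trivial actions on $\{0,1\}$ and on $2^\omega$ give $\bD{1}$ and $\bP{1}$. Identify the ambient groups of the first examples with $\Z^\omega$. By Lemmas \ref{base} and \ref{jump}, the Polishable group $\pi_\alpha^{-1}(H)$ is complete for the class shown below:
\[
\begin{array}{l|l|l}
H & \alpha & \text{class of }\pi_\alpha^{-1}(H)\\ \hline
\{0\} & \text{a limit} & \bP{\alpha}\\
\Fin & 1\text{ or a limit} & \bS{\alpha+1}\\
\phi^{-1}(\Fin) & \text{arbitrary} & \bS{\alpha+2}\\
\ker\phi\times\Fin & \text{arbitrary} & \DD{\alpha+1}\\
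\Fin^\omega & \text{arbitrary} & \bP{\alpha+2}
\end{array}
\]
By Lemma \ref{coset}, this realizes all remaining non-selfdual classes on the list.

A countable disjoint union of orbit equivalence relations is induced by the product of the acting groups. The union of the examples for $\bS{\alpha+2}$ and $\bP{\alpha+2}$ has potential class $\bS{\alpha+2}\oplus\bP{\alpha+2}$. The union of the examples for $\bS{\beta+1}$, $1\le\beta<\lambda$, has potential class $\bigoplus_{\beta<\lambda}\bP{\beta}$.
\end{proof}

\section{Hjorth's Conjecture Level by Level}

We now prove the negative parts of Theorem \ref{D}, by reducing well-foundedness to the complexity of an orbit.

\subsection{Additive Classes}

The next construction is a version for submeasures of the tree sums used in Banach space theory. Let $I=\omega^{<\omega}\times\omega$. For $a\subseteq I$ let $a^t=\{n:(t,n)\in a\}$, and put
\[
\varphi(a)=\sup\Big\{\sum_{t\in A}2^{-|t|}|a^t| : A\subseteq\omega^{<\omega}\text{ an antichain}\Big\}.
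\]
This is a lower semicontinuous submeasure, finite and positive on singletons. Hence the ideal
\[
H=\{a:\inf\{\varphi(a\setminus F):F\text{ finite}\}=0\}
\]
is a Polish group in the metric $\varphi(a\triangle b)$, and a Polishable subgroup of $\Z^I$ \cite{So1}. For a tree $T$ on $\omega$ let $H_T=\{a\in H:a\subseteq T\times\omega\}$.

\begin{lem}\label{tree}
If $T$ is well founded, then $H_T$ is $\bS{2}$. Otherwise $H_T$ is $\bP{3}$-hard.
\end{lem}

\begin{proof}
Let $T$ be well founded. We show that $H_T$ is the $\bS{2}$ set $\{a\subseteq T\times\omega:\varphi(a)<\infty\}$. One inclusion is clear. For the other, let $a$ be in this set, and let $a_t$ be the part of $a$ lying over $t$ and its extensions. We prove $a_t\in H$ by well-founded induction on $t\in T$. The set $a^t$ is finite, and each $a_{t^\frown n}$ is in $H$, by induction or because it is empty. Since the nodes $t^\frown n$ are incomparable,
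\[
\varphi\Big(\bigcup_{n\ge m}a_{t^\frown n}\Big)=\sum_{n\ge m}\varphi(a_{t^\frown n}).
\]
The sum is finite for $m=0$, so it tends to $0$ as $m\to\infty$. Hence $a_t\in H$.

Now let $b$ be a branch of $T$. For $u\in\omega^\omega$ define $a(u)$ by
\[
a(u)^{b|k}=\{0,1,\dots,\lfloor2^k/(u(k)+1)\rfloor\},
\]
with nothing over the other nodes. This depends continuously on $u$. An antichain meets $b$ at most once, so $a(u)\in H_T$ if and only if $2^{-k}|a(u)^{b|k}|\to0$, that is, if and only if $u(k)\to\infty$. The set of such $u$ is $\bP{3}$-complete \cite[23.A]{Ke}.
\end{proof}

\begin{prop}\label{sigmahard}
For every successor $\gamma\ge2$ there is an action of an abelian Polish group for which $\{x:[x]\text{ is }\bS{\gamma}\}$ is coanalytic-hard.
\end{prop}

\begin{proof}
Let $\alpha=\gamma-1$ if this ordinal is $1$ or a limit. Otherwise let $\alpha=\gamma-2$. Identify $\Z^I$ with $\Z^\omega$, and let $\mathrm{Tr}$ be the space of trees on $\omega$. The Polish group $\ker\pi_\alpha\times H$ acts continuously on $\mathrm{Tr}\times K^\alpha$ by
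\[
(n,a)\cdot(T,z)=\big(T,\ z+n+s(a\cap(T\times\omega))\big).
\]
The orbit of $(T,0)$ is $\{T\}\times\pi_\alpha^{-1}(H_T)$. We apply Lemmas \ref{jump} and \ref{tree}.

If $T$ is well founded, $\pi_\alpha^{-1}(H_T)$ is the intersection of $N^\alpha$ with a $\bS{\alpha+1}$ set. It is thus $\bS{\alpha+2}$, and it is $\bS{\alpha+1}$ when $\alpha$ is $1$ or a limit. So the orbit is $\bS{\gamma}$. If $T$ is ill founded, the orbit is $\bP{\alpha+2}$-hard, and hence not $\bS{\gamma}$. Thus $T\mapsto(T,0)$ is a continuous reduction of the set of well-founded trees.
\end{proof}

\subsection{Multiplicative Classes at Limits}

Here the obstruction is a non-surjective self-embedding. This is suggested by Gao's characterization \cite{Ga2} of the automorphism groups that have a complete left invariant metric; the class of Polish groups with such a metric is complete coanalytic \cite{AP}.

Let $L$ be a linear order on $\omega$. An \emph{$L$-space} is a set with a symmetric distance function $d$, taking values in $\omega\cup\{*\}$, such that $d(a,b)=*$ if and only if $a=b$, and among the three distances between any three distinct points the $L$-largest occurs exactly twice. It is \emph{full} if it is nonempty and for every point $a$ and every $l\in\omega$ there is $b$ with $d(a,b)=l$.

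Let $M$ be the set of finite subsets of $\omega$. For $a\ne b$ let $d_L(a,b)$ be the $L$-largest element of $a\triangle b$. Then $(M,d_L)$ is a full $L$-space.

\begin{lem}\label{spaces}
\leavevmode
\begin{enumerate}
\item Every countable $L$-space embeds isometrically into $(M,d_L)$, and every countable full $L$-space is isometric to $(M,d_L)$. Every isometry between finite subsets of $(M,d_L)$ extends to an isometry of $M$ onto itself.
\item Every isometric embedding of $(M,d_L)$ into itself is onto if and only if $L$ is a well order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a subset of an $L$-space and $p\notin F$. Suppose that $a\in F$ is a point nearest to $p$, and let $l=d(p,a)$. Then
\begin{equation}\tag{$**$}
d(a,b)\ne l\quad\text{for all }b\in F.
\end{equation}
Otherwise the largest distance in the triangle $p,a,b$ would occur once or three times. It follows that $d(p,b)=\max_L\{l,d(a,b)\}$ for all $b\in F\setminus\{a\}$.

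(1) Let $F$ be finite and nonempty, and let $f$ embed $F$ into a full $L$-space. Choose $q$ with $d(q,f(a))=l$. By $(**)$, $q\notin f(F)$ and $d(q,f(b))=\max_L\{l,d(a,b)\}$ for $b\in F\setminus\{a\}$. So $p\mapsto q$ extends $f$. All three assertions follow by the usual back and forth argument.

(2) Suppose $L$ is a well order and $F\subsetneq M$ is the range of a self-embedding. Any $p\notin F$ has a nearest point in $F$. Since $F$ is full, this contradicts $(**)$.

If $L$ is not a well order, let $u$ be the range of an infinite descending sequence. The formula for $d_L$ makes $M\cup\{u\}$ an $L$-space. Embed it into $M$ by (1). The restriction of this embedding to $M$ is not onto.
\end{proof}

\begin{prop}\label{pihard}
For every countable limit $\lambda$ there is a Polish group action for which $\{x:[x]\text{ is }\bP{\lambda}\}$ is coanalytic-hard.
\end{prop}

\begin{proof}
Write $K,N,\pi$ for $K^\lambda,N^\lambda,\pi_\lambda$. Let
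\[
X=(\omega\cup\{*\})^{M\times M}\times K^M,\qquad G=(\ker\pi)^M\rtimes\mathrm{Sym}(M).
\]
The group $(\ker\pi)^M$ translates $K^M$, and $\mathrm{Sym}(M)$ permutes the coordinates of both factors of $X$. This is a continuous action of a Polish group.

For $z\in N^M$ put $R(z)=\{(i,m)\in\omega\times M:\pi(z_m)_i=1\}$. Fix a bijection $c:\omega\to M$, and fix $z^0\in N^M$ such that $R(z^0)$ is the graph of $c$. The point $x_L=(d_L,z^0)$ depends continuously on $L$. Its orbit consists of the pairs $(d,z)$ such that $z\in N^M$ and $R(z)$ is the graph of $g\circ c$ for some isometry $g$ of $(M,d_L)$ \emph{onto} $(M,d)$. It suffices to show that $[x_L]$ is $\bP{\lambda}$ if and only if $L$ is a well order.

Let $L$ be a well order. By Lemma \ref{spaces}, $(d,z)\in[x_L]$ if and only if:
\begin{enumerate}
\item $(M,d)$ is a full $L$-space, and $z\in N^M$.
\item For each $i$ there is exactly one $m$ with $(i,m)\in R(z)$.
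\item For all $i,j,m,m'$, if $(i,m),(j,m')\in R(z)$ then $d(m,m')=d_L(c(i),c(j))$.
\end{enumerate}
Condition (1) is $\bP{\lambda}$. Relative to it, each single instance of (2) or (3) has Borel rank below $\lambda$, by Lemma \ref{bit}(1). So $[x_L]$ is $\bP{\lambda}$.

Now suppose $L$ is not a well order. Let $e$ be a non-surjective self-embedding of $(M,d_L)$. For each $n$ let $g_n$ be a surjective self-isometry which agrees with $e$ on $c(0),\dots,c(n)$. Take $A\subseteq2^\omega$ in $\bS{\lambda}\setminus\bP{\lambda}$, and write $A=\bigcup_nC_n$ with $C_n\in\bD{\lambda_n}$. Define $f_y:\omega\to M$ by
\[
f_y=\begin{cases}g_n\circ c&\text{if $n$ is least with $y\in C_n$},\\ e\circ c&\text{if }y\notin A.\end{cases}
\]
The value $f_y(i)$ depends only on which of $C_0,\dots,C_i$ contain $y$. So each set $\{y:f_y(i)=m\}$ is $\bD{\lambda_i}$. By Lemma \ref{bit}(2) there is a continuous $F:2^\omega\to K^M$, with values in $N^M$, such that $R(F(y))$ is the graph of $f_y$. Then $(d_L,F(y))\in[x_L]$ if and only if $y\in A$. Hence $[x_L]$ is not $\bP{\lambda}$.
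\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The positive assertions follow from Theorem \ref{A} and Corollary \ref{sigmalimit}. Let $\Gamma$ be $\bS{\alpha}$ or $\bP{\alpha}$. The set $\{x:[x]\in\Gamma\}$ is contained in the Borel set $B=\{x:\rho(x)\le\alpha\}$, and $E^B_G$ is Borel by Theorem \ref{B}. So the set is coanalytic by Theorem \ref{louveau}. In the remaining cases, Propositions \ref{sigmahard} and \ref{pihard} give actions for which it is complete coanalytic, and therefore not Borel.
\end{proof}

\end{document}
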